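\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mon}{\m{C}}
\newcommand{\m}[1]{\mathrm{Mon}(#1)}
\newcommand{\poly}{\mathrm{poly}(n)}

\title{Virtually free groups and the complexity of isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that isomorphism of finitely generated virtually free groups can be decided in quasi-polynomial time, and that quasi-polynomial time is necessary under the exponential time hypothesis. We also prove that the number of slide moves needed to relate two graphs of finite groups is not polynomially bounded, as conjectured by S\'enizergues and Wei\ss.
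\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is \emph{virtually free} when one of its finite-index subgroups is free or, equivalently, when it is the fundamental group of a finite graph of finite groups. Each description gives a way of handing the group to a computer: as a graph of groups with multiplication tables, or as a \emph{virtually free presentation} (see paragraph \ref{inputs}). We study the time needed to decide whether two groups so described are isomorphic.

The problem is decidable by work of Krsti\'c \cite{Krs89}, and S\'enizergues \cite{Sen96} gave a primitive recursive bound. The best bounds known to us are those of S\'enizergues and Wei\ss\ \cite{SW18}: nondeterministic linear space for graphs of groups, and polynomial space for virtually free presentations. Both give exponential running times. (For the subclass of plain groups, given by rewriting systems, see \cite{DEPQW22}.) Our first two theorems show that the complexity is quasi-polynomial. Throughout, $n$ is the size of the input.

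\begin{te}\label{upper}
Isomorphism of virtually free groups, given by graphs of finite groups or by virtually free presentations, is decidable in deterministic time $2^{(\log n)^{O(1)}}$. More precisely, it reduces in time $2^{O(\log^4 n)}$ to one instance of graph isomorphism.
\end{te}

\begin{te}\label{lower}
For either kind of input, the problem is hard for $\mathrm{DSPACE}(\log^2 n)$ under polynomial-time many-one reductions. Under the exponential time hypothesis, it cannot be solved in time $n^{o(\log n)}$.
\end{te}

In particular, the problem is not in $\mathrm{NP}$ unless $\mathrm{DSPACE}(\log^2 n)\subset \mathrm{NP}$.

\smallskip

The algorithm of \cite{SW18} searches through sequences of slide moves (see paragraph \ref{slides}). Its authors ask whether polynomially many slides always suffice, and conjecture that they do not. Let $\sigma(n)$ be the least integer such that any two reduced graphs of finite groups of size at most $n$ with isomorphic fundamental groups are related, up to isomorphism, by at most $\sigma(n)$ slides.

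\begin{te}\label{number}
There are constants $c,c'>0$ such that $2^{c\log^2 n}\leq \sigma(n)\leq 2^{c'\log^4 n}$ for all large $n$.
\end{te}

It is also shown in \cite{SW18} that a virtually free presentation can be converted into a graph of groups in nondeterministic polynomial time. For Theorem \ref{upper} we need to remove the nondeterminism.

\begin{te}\label{conversion}
Given a virtually free presentation of $G$, one can compute in deterministic polynomial time a graph of finite groups with fundamental group $G$.
\end{te}

Our starting point is Andr\'e's proof that co-Hopfian virtually free groups are distinguished by their first-order theories \cite{And21}. He records a morphism only through its restrictions to finite subgroups, up to conjugacy. He then treats the edges of a splitting one order at a time, using the cylinders of Guirardel and Levitt \cite{GL11}, which are bounded in the co-Hopfian case. We apply these two steps to arbitrary virtually free groups. The first produces an object of quasi-polynomial size. In the second, each cylinder contributes one further invariant, a Nielsen class in a finite group. This class may have exponentially many elements, but we show that it is determined by subtuples of polylogarithmic length.

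\section{Preliminaries}

\subsection{Inputs}\label{inputs}

Logarithms are in base $2$. A graph of finite groups is given by the multiplication tables of its vertex and edge groups, together with the edge maps. A \emph{virtually free presentation} of $G$ consists of a basis $X$ of a free subgroup $F$ of finite index, not necessarily normal, a set $S\ni 1$ of representatives of the cosets $Fg$, and a table. For $s\in S$ and $a\in X^{\pm1}\cup S$, the table gives the reduced word $f\in F$ and the element $s'\in S$ such that $sa=fs'$. Elements of $G$ are stored in the form $fs$. Products and inverses are then computable in polynomial time.

The \emph{exponential time hypothesis} \cite{IP01} implies that satisfiability of $3$-CNF formulas in $k$ variables cannot be decided in time $2^{o(k)}$. We shall also use Babai's theorem \cite{Bab16} that isomorphism of graphs with $N$ vertices is decidable in time $2^{(\log N)^{O(1)}}$. Isomorphism of directed graphs with coloured nodes and arcs reduces to it in polynomial time.

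\subsection{Slides}\label{slides}

We view a graph of finite groups $\Delta$ as a finite family of vertex groups $(G_v)$ and a finite family of edges, with connected underlying graph. An edge $e$ is a pair $(i,j)$ of monomorphisms from a finite group $C_e$ to vertex groups. We do not distinguish $(i,j)$ from $(j,i)$, from $(\mathrm{ad}(g) i,j)$ where $\mathrm{ad}(g)$ is an inner automorphism of the target of $i$, or from $(i\alpha,j\alpha)$ where $\alpha$ is an isomorphism onto $C_e$. We call $\Delta$ \emph{reduced} if $i$ and $j$ are both non-surjective whenever $e$ is not a loop. Collapsing edges makes $\Delta$ reduced in polynomial time without changing $\pi_1(\Delta)$.

Let $e=(i,j)$ and $f=(i',j')$ be distinct edges such that $i=i'\beta$ for some monomorphism $\beta:C_e\to C_f$. To \emph{slide $e$ along $f$} is to replace $e$ by $(j'\beta,j)$. This operation is reversible, and it changes neither the vertex groups nor $\pi_1(\Delta)$. A \emph{relabelling} $\phi$ consists of a bijection $v\mapsto v'$ and isomorphisms $G_v\to G'_{v'}$. It transports $\Delta$ to a graph of groups $\phi(\Delta)$ with vertex groups $(G'_{v'})$.

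The following result is due to Forester \cite{For02} and Guirardel--Levitt \cite[Theorem 7.2]{GL07}; see also \cite{CF09}, and \cite{SW18} where it is used in this form.

\begin{te}\label{FGL}
Two reduced graphs of finite groups $\Delta$ and $\Delta'$ have isomorphic fundamental groups if and only if there is a relabelling $\phi$ such that $\phi(\Delta)$ and $\Delta'$ are related by slides.
\end{te}

\subsection{Two equivalence relations}\label{relations}

For a finite group $C$, let $\Mon$ be the disjoint union over $v$ of the sets of monomorphisms $C\to G_v$. The group $\Aut(C)$ acts on it on the right.

\begin{de}
Let $\sim$ be the equivalence relation on $\Mon$ generated by $x\sim\mathrm{ad}(g)x$, for $g$ in the target of $x$, and by $i\beta\sim j\beta$, for every edge $f=(i,j)$ and every monomorphism $\beta:C\to C_f$. Define $\approx$ in the same way, using only the edges with $|C_f|>|C|$.
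\end{de}

Both relations are $\Aut(C)$-invariant. By following segments in the Bass--Serre tree, one sees that $\sim$ is conjugacy in $\pi_1(\Delta)$.

\begin{lemme}\label{invariance}
Slides do not change the relations $\sim$ and $\approx$.
\end{lemme}

\begin{proof}
If $e'$ is obtained by sliding $e$ along $f$, then $\{e,f\}$ and $\{e',f\}$ generate the same identifications. Since $|C_f|\geq |C_e|$, the edge $f$ is available whenever $e$ is.
\end{proof}

\section{A property of finite group actions}\label{actions}

In this section, $Q$ is a finite group acting on the right on a finite non-empty set $\Omega$ with $m$ orbits. The stabilizer of $y\in \Omega$ is denoted by $Q_y$.

\begin{de}
A \emph{link} is a pair $(\omega,\omega')\in\Omega^2$, up to exchanging the coordinates and up to the diagonal action of $Q$. A \emph{system} is a finite multiset of links. It is \emph{connected} if the representatives of its links form a connected graph on $\Omega$. Its \emph{quotient graph} has one vertex per orbit and one edge per link. If two members of a system are represented by $(\omega,\omega')$ and $(\omega,\omega'')$, a \emph{slide} replaces the first by $(\omega'',\omega')$.
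\end{de}

By successive slides, an endpoint of a link can be moved along any path formed by representatives of the other links. Fix $r\geq 0$. We shall classify the connected systems with $m-1+r$ links up to slides.

\begin{de}
A \emph{frame} consists of a point $y_a$ in each orbit $a$ and a multiset $x_1,\dots,x_r$ of elements of $Q$. These $m+r$ objects are its \emph{entries}. The \emph{group of an entry} is $Q_{y_a}$ or $\langle x_b\rangle$, and a set of entries \emph{generates} the subgroup generated by their groups. A \emph{move} either inverts some $x_b$, or multiplies one entry on the right by an element of the group of another entry. Frames related by moves are \emph{equivalent}.
\end{de}

These are the classical Nielsen moves for a free product. They are reversible and preserve the subgroup generated by the entries. We shall often use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $q$ lies in the subgroup generated by certain entries. Keeping these fixed, one can use moves to multiply any other point by $q^{\pm1}$ on the right, and any other $x_b$ by $q^{\pm1}$ on either side.
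\end{itemize}
The \emph{translate} of $\Phi=(y_a;x_b)$ by $q$ is $\Phi q=(y_aq;q^{-1}x_bq)$. The elements $q$ such that $\Phi q$ is equivalent to $\Phi$ form a subgroup, which contains the group of each entry by $(*)$. So a frame that generates $Q$ is equivalent to all its translates.

A system is \emph{adapted} to a frame if it consists of $m-1$ links of the form $(y_a,y_{a'})$, forming a spanning tree of the quotient graph, and of one link of the form $(y_a,y_{a'}x_b)$ for each $b$. We call $x_b$ the \emph{label} of this link, and give tree links the label $1$. Every connected system is adapted to some frame: choose a spanning tree and lift it, starting from any point or from any representative of a tree link. This frame generates $Q$. Indeed, if it generates $K$, then $\bigcup_a y_aK$ is closed under adjacency, so it equals $\Omega$ and $K=Q$.

\begin{lemme}\label{frames}
Let $\mathcal E$ and $\mathcal E'$ be connected systems adapted to frames $\Phi$ and $\Phi'$. Then $\mathcal E$ and $\mathcal E'$ are related by slides if and only if $\Phi$ and $\Phi'$ are equivalent.
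\end{lemme}

\begin{proof}
Fix an orbit $c$. By sliding along tree links, any system adapted to $\Phi$ can be turned into the \emph{star at $c$}, whose links are the $(y_c,y_a)$ for $a\neq c$ and the $(y_c,y_cx_b)$. So all systems adapted to $\Phi$ are related by slides.

Let us check that a move does not change their slide class. Inverting $x_b$ does not change the star. Suppose that $x_b$, or $y_a$ with $a\neq c$, is multiplied by an element $q$ of the group of another entry. Then $y_c$ is joined to $y_cq^{-1}$ without using the link $(y_c,\omega)$ of the modified entry. So this link slides to $(y_cq^{-1},\omega)=(y_c,\omega q)$, as required. If $m\geq2$, we can always choose $c\neq a$. If $m=1$, multiplying the only point by $q\in\langle x_b\rangle$ amounts to a translation, which does not change the star, followed by moves on the $x$'s. This proves the ``if'' part.

For the converse, we use the following operation. To \emph{twist} a set $I$ of orbits by $q$, put $\gamma_a=q$ for $a\in I$ and $\gamma_a=1$ otherwise. Replace each $y_a$ by $y_a\gamma_a$, and the label $x$ of each link $(y_a,y_{a'}x)$ by $\gamma_{a'}^{-1}x\gamma_a$. The new data describe the same links.

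First, we show that two frames to which the same connected system is adapted are equivalent. Suppose that they use the same spanning tree. After a translation, they share the point at a root. If they share $y_a$, then their points at a child $a'$ of $a$ differ by some $q\in Q_{y_a}$. Twisting $a'$ and its descendants by $q$ is a composition of moves, by $(*)$. So we may assume that all points agree. The label $x$ of a link from $a$ to $a'$ is then determined up to replacing it by an element of $Q_{y_{a'}}xQ_{y_a}$ and up to inversion, so the frames are equivalent.

Next, any two spanning trees are related by exchanges of a tree link $f$ for a link $e=(y_a,y_{a'}x)$. Let $I$ be the side of $f$ containing $a'$, and twist $I$ by $x$. Then $e$ gets the label $1$ and $f$ gets the label $x^{\pm1}$. All other changes are allowed by $(*)$, applied to the entry $x$. This proves our first claim.

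It remains to consider a slide of $e=(\omega,\omega')$ along $f=(\omega,\omega'')$, for which we may choose the frame. Take $y_a=\omega$ and write $\omega''=y_cp$. If $x_f$ is the label of $f$, then $p\in Q_{y_c}x_f^{\pm1}Q_{y_a}$.

If $e$ does not separate the quotient graph, choose the spanning tree without $e$, and write $e=(y_a,y_{a'}x)$. The new link is $(y_c,y_{a'}xp^{-1})$, and replacing $x$ by $xp^{-1}$ is allowed by $(*)$.

If $e$ separates, choose the frame with $y_{a'}=\omega'$, and let $I$ be the side of $e$ containing $a'$. The new link is $(y_c,y_{a'}p^{-1})$. So the new system is adapted to the frame obtained by multiplying the points of $I$ by $p^{-1}$ and conjugating the labels inside $I$ accordingly. Both ends of $f$ lie outside $I$, so $(*)$ applies again.
\end{proof}

The number of frames is exponential in $m+r$. However, a generating subtuple lets one change the remaining entries at will, a familiar fact in the study of Nielsen equivalence (see \cite{Pak01}). This will allow us to forget most of the entries.

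A \emph{partial frame} is a set of entries of a frame, which we call a \emph{completion} of it. Let $L=\lfloor\log|Q|\rfloor$. Let $\mathcal P$ be the graph whose vertices are the partial frames that generate $Q$ and have at most $2L+2$ entries. Two vertices are adjacent if one contains the other, or if they differ by a move. The graph $\mathcal P$ has at most $(1+|\Omega|+|Q|)^{2L+2}$ vertices.

\begin{prop}\label{certificates}
Let $\mathcal E$ be a connected system with $m-1+r$ links, adapted to $\Phi$. The vertices of $\mathcal P$ contained in $\Phi$ form a non-empty subset of a connected component $\mathcal K(\mathcal E)$ of $\mathcal P$, which does not depend on $\Phi$. Two such systems $\mathcal E,\mathcal E'$ are related by slides if and only if $\mathcal K(\mathcal E)=\mathcal K(\mathcal E')$.
\end{prop}

\begin{proof}
A strictly increasing chain of subgroups of $Q$ has at most $L$ steps. So every set of entries that generates $Q$ has a generating subset with at most $L$ entries. The union of two such subsets of $\Phi$ is a vertex of $\mathcal P$. Hence the vertices contained in $\Phi$ exist and lie in one component.

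A move from $\Phi$ to $\Phi'$ involves at most two entries. Add these to a generating subset of $\Phi$ with at most $L$ entries. We get a vertex contained in $\Phi$, which the move takes to a vertex contained in $\Phi'$. So equivalent frames give the same component.

Conversely, all completions of a vertex of $\mathcal P$ are equivalent by $(*)$. Adjacent vertices have a common completion, or completions that differ by a move. So frames giving the same component are equivalent. We conclude by Lemma \ref{frames}.
\end{proof}

\section{Splittings can be computed in polynomial time}\label{computing}

This section proves Theorem \ref{conversion} and is independent of the previous one. Fix a virtually free presentation of $G$ of size $n$, with the notation of paragraph \ref{inputs}. We write $\poly$ for any quantity bounded by a fixed polynomial in $n$. We shall split vertex groups one at a time by uncrossing cuts, following the method of Stallings and Dunwoody (see \cite{Dun85}). To prevent sizes from growing, all cuts are measured in one Cayley graph.

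\subsection{Preliminary lemmas}

The table defines a finite presentation of $G$. Let $\Gamma$ be the Cayley graph for the generating set consisting of $X$, $S$ and all prefixes of the relators. Every cycle of $\Gamma$ is a sum modulo $2$ of triangles. The Cayley tree $T$ of $F$ is a subgraph of $\Gamma$. The map $\pi:G\to F$, $fs\mapsto f$, sends adjacent vertices to points at distance $\poly$ in $T$. So distances in $T$ and $\Gamma$ agree up to a factor $\poly$.

A \emph{cut} is a subset $A\subset G$ such that the set $\delta A$ of edges joining $A$ to its complement $A^c$ is finite. Its \emph{weight} is $|\delta A|$. We store $A$ by listing $\delta A$ and recording whether $1\in A$. The cut is \emph{connected} if $\delta A$ is a non-empty connected subgraph. The four sets $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are the \emph{corners} of $A$ and $B$. For an edge $\varepsilon$ of $T$, let $A_\varepsilon$ be the preimage under $\pi$ of one side of $\varepsilon$. This cut has weight $\poly$, and $\delta A_\varepsilon$ lies within $\poly$ of $\varepsilon$.

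\begin{lemme}\label{cuts}
\begin{enumerate}
\item Up to complement, a cut $A$ is the symmetric difference of connected cuts whose coboundaries are the components of $\delta A$.
\item If two connected cuts of weight $w$ have four non-empty corners, then their coboundaries share an edge, and some corner has weight less than $w$.
\end{enumerate}
\end{lemme}

\begin{proof}
Each component of $\delta A$ contains an even number of edges of every triangle, hence of every cycle. So it is a coboundary, which gives (1).

Suppose that $\delta A$ and $\delta B$ are connected and share no edge. Then each lies on one side of the other cut, say $\delta A$ in $B^c$ and $\delta B$ in $A^c$. So $A\cap B$ has empty coboundary, and is empty. This proves the first part of (2). The weights of the four corners add up to $2|\delta A\cup\delta B|<4w$, which proves the second.
\end{proof}

Let $H$ be an infinite finitely generated subgroup of $G$. The subgroup $F_H=F\cap H$ has index at most $n$ in $H$. Let $T_H\subset T$ be its minimal subtree, and let $c(H)$ be the number of edges of $T_H/F_H$. From generators of $H$, Schreier's method and Stallings folding \cite{Sta83} give in polynomial time coset representatives and the Stallings graph of $F_H$. They also decide whether $H$ is infinite, and decide membership in $H$.

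A cut is \emph{small} if it contains finitely many elements of $H$ or, equivalently, finitely many vertices of $T_H$. It is \emph{essential} if neither it nor its complement is small. These notions are $H$-invariant, and the coboundary of an essential cut contains an edge of $T_H$. Smallness is decidable in polynomial time: $T_H$ has no leaves, so it suffices to examine the edges of $T_H$ that leave a finite subtree containing $\delta A\cap T_H$.

\begin{lemme}\label{short}
Given generators of $H$, one can in polynomial time conjugate $H$ by an element of $F$ so that $1\in T_H$, and then find a generating set whose total length is polynomial in $n$ and $c(H)$. One can also conjugate, inside $H$ and in polynomial time, any given finite subgroup $P\leq H$ so that the lengths of its elements are polynomial in $n$ and $c(H)$.
\end{lemme}

\begin{proof}
Conjugate so that $1\in T_H$. Let $t$ be a vertex of $T_H$, let $\varepsilon$ be an edge of $T_H$ at $t$, and let $h\in H$. The cut $hA_\varepsilon$ is essential, so $h\delta A_\varepsilon$ meets $T_H$. Therefore
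\begin{equation}\label{near}
\text{$ht$ lies within $\poly$ of $T_H$.}
\end{equation}
A computable element of $F_H$ brings any vertex of $T_H$ within distance $c(H)$ of $1$. So \eqref{near} gives short representatives of the cosets $F_Hh$. The Stallings graph gives a short basis of $F_H$.

Join $1$ to each $p\in P$ by the geodesic of $T$ ending at $\pi(p)$, followed by at most one edge. Let $Z$ be the vertex set of the union of the $P$-translates of these paths. It is connected and $P$-invariant, and lies within $\poly$ of $T_H$ by \eqref{near}. Choose a vertex $u$ of the subtree spanned by $\pi(Z)$ such that each component of $T\setminus\{u\}$ contains the images of at most half of $Z$. There is a ball $B\subset\Gamma$ around $u$, of radius $\poly$, such that $\pi$ maps each component of $\Gamma\setminus B$ into a component of $T\setminus\{u\}$. For $p\in P$, each component of $\Gamma\setminus B$ or $\Gamma\setminus pB$ thus contains at most half of $Z$.

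Suppose that $B$ and $pB$ are disjoint and non-adjacent. Let $D$ be the component of $\Gamma\setminus B$ containing $pB$, and $D'$ the component of $\Gamma\setminus pB$ containing $B$. The complement of $D$ is connected and misses $pB$, so $D\cup D'=G$. Hence $D$ and $D'$ partition $Z$ into two halves. An edge joining these halves has one end in $pB$ and the other in $B$, a contradiction.

So $P$ moves $u$ by at most $\poly$. Since $u$ lies within $\poly$ of $T_H$, there is $f\in F_H$ such that $fu$ is within $c(H)+\poly$ of $1$. Then $fPf^{-1}$ is as required.
\end{proof}

\subsection{Splitting a subgroup}

\begin{prop}\label{onestep}
Given generators of an infinite subgroup $H\leq G$ with $1\in T_H$, one can compute in polynomial time a non-trivial one-edge splitting of $H$ over a finite group, with generators of the vertex groups. One can conjugate any given finite subgroup of $H$ into a vertex group in polynomial time. Moreover, every infinite vertex group $H'$ satisfies $c(H')\leq c(H)+\poly$.
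\end{prop}

\begin{proof}
First, suppose that $F_H=\langle t\rangle$ is cyclic. Then $H$ acts properly on the real line, with $t$ translating by $1$. For $h\in H$ we have $h^j=t^a$ for some $1\leq j\leq n$. The element $h$ is a reflection if and only if $h$ and $ht$ both have finite order; otherwise it translates by $a/j$. Placing the origin at the centre of a reflection, if there is one, we can therefore compute the action. Multiplying coset representatives by powers of $t$, we list the elements that move the origin by at most $1$. From these we read the usual splitting of $H$, whose vertex groups are finite, and we can locate a vertex fixed by any finite subgroup. From now on, assume that $F_H$ is not cyclic.

\smallskip

\emph{Step 1: a nested cut.} Start with $A_\varepsilon$, where $\varepsilon$ is an edge of $T_H$ at $1$. By Lemma \ref{cuts}(1), we can replace it by a connected essential cut $A$ of no greater weight. Suppose that for some $h\in H$, no corner of $A$ and $hA$ is small. By Lemma \ref{cuts}(2), $h$ maps an edge of $\delta A$ to an edge of $\delta A$, so $h$ can be found among polynomially many candidates. Moreover some corner is lighter than $A$, and it is essential. Replace $A$ by this corner and repeat.

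There are $\poly$ rounds, and each displaces the coboundary by $\poly$. We end with a connected essential cut $A$ of weight $\poly$ such that any two of its $H$-translates have a small corner.

\smallskip

\emph{Step 2: the tree.} Consider the cuts $hA$ and $hA^c$ for $h\in H$. Write $B\leq B'$ if $B\setminus B'$ is small, and identify $B$ with $B'$ if $B\leq B'\leq B$.

Suppose that $B_0\leq B\leq B_1$, and let $Z$ be a finite connected subgraph of $\Gamma$ containing $\delta B_0\cup\delta B_1$. If $\delta B$ misses $Z$, then $Z$ lies on one side of $B$. The other side lies in a single corner of $B_0$ and $B_1$, because $\delta B$ is connected. This forces $B\subset B_0$ or $B_1\subset B$. So every cut strictly between $B_0$ and $B_1$ has a coboundary that meets $Z$. Hence intervals are finite, and can be listed in polynomial time. By Dunwoody's construction \cite[Theorem 2.1]{Dun79}, a nested family with finite intervals such as this one is the set of half-trees of a tree $\mathcal T$, ordered by inclusion. The group $H$ acts on $\mathcal T$ with one orbit of edges. Let $e$ be the edge defined by $A$.

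Some $f\in F_H$ has its attracting end in $A$ and its repelling end in $A^c$. For $j$ large, $f^jA<A$. So $H$ has no fixed point in $\mathcal T$.

Let us compute the stabilizer of $e$. Let $R$ be the subtree spanned by $\delta A\cap T_H$, and let $\ell\subset T_H$ be a line with one end in $A$ and the other in $A^c$. If $he=e$, then $h\delta A$ contains an edge $\varepsilon$ of $\ell$. The set $h\delta A\cap T$ has diameter $\poly$, and every segment of $T_H$ longer than $c(H)$ contains a branch vertex. So if $\varepsilon$ were farther than $c(H)+\poly$ from $R$, some branch vertex $b\in\ell$ would separate $R$ from $h\delta A\cap T_H$. Consider a ray leaving $\ell$ at $b$, and the half of $\ell$ that starts at $b$ and goes through $R$. They lie on the same side of $hA$, but eventually on opposite sides of $A$, a contradiction. So $\varepsilon$ lies in a segment of polynomial length. The stabilizer of $e$ is therefore finite, and is found among polynomially many candidates.

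Subdivide $\mathcal T$ if $e$ is inverted. For $h\in H$ we can compute the geodesic from $e$ to $he$, as a list of translates of $e$. Reading these geodesics expresses each generator of $H$ as a product of elements of the vertex groups and, if the quotient is a loop, of a stable letter. By the normal form theorem, these elements and the incident edge groups generate the vertex groups. A finite subgroup $P$ fixes the centre of the subtree spanned by $Pe$, which we can compute as well.

\smallskip

\emph{Step 3: the bound on $c(H')$.} Let $H'$ be the stabilizer of a vertex $v$, and suppose that it is infinite. For $u\in F_Hv$, let $T_u\subset T_H$ be the minimal subtree of the stabilizer of $u$ in $F_H$. For an edge $\varepsilon$ of $T_H$, put $U_\varepsilon=\{u\in F_Hv \mid \varepsilon\subset T_u\}$. Then $c(H')$ is the sum of the $|U_\varepsilon|$ over representatives $\varepsilon$ of the edges of $T_H/F_H$.

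If $u$ lies in the half-tree $B$, then all ends of $T_u$ lie in $B$. Indeed, if $1\neq f\in F_H$ fixes $u$, then $B^c\cap fB^c$ is small, so the ends fixed by $f$ are not in $B^c$. Such ends are dense among the ends of $T_u$.

Consequently, if a translate $hA$ separates two elements of $U_\varepsilon$, then each side of $\varepsilon$ contains ends of both $hA$ and $hA^c$. So $\varepsilon$ lies in the subtree $R_h$ spanned by $h\delta A\cap T$, which has $\poly$ edges. Counting the edges of the subtree spanned by $U_\varepsilon$, before subdivision, gives
\[|U_\varepsilon|\leq 1+|\{h\in H\mid \varepsilon\subset R_h\}|.\]
Summing over $\varepsilon$, we get $c(H')\leq c(H)+[H:F_H]\cdot\poly$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conversion}]
We maintain a splitting of $G$ over finite groups, whose vertex groups are given as subgroups of $G$. Start with a single vertex. While some vertex group $H$ is infinite, shorten its generators and its incident edge groups by Lemma \ref{short}. Then split $H$ by Proposition \ref{onestep}, and reattach the incident edges by conjugating their groups into the new vertex groups.

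Consider the sum of $2\,\mathrm{rank}(F_v)-1$ over the $F$-orbits of vertices $v$ of the Bass--Serre tree with non-trivial stabilizer $F_v$ in $F$. Each stage replaces some of the groups $F_v$ by proper free factors whose ranks add up to at most $\mathrm{rank}(F_v)$. So the sum decreases, and there are at most $2n$ stages. By Proposition \ref{onestep}, $c(H)\leq\poly$ throughout. By Lemma \ref{short}, the data handled at every stage therefore have size $\poly$. Last, finite subgroups act freely on the cosets of $F$. So they have order at most $n$, and their tables are computed in polynomial time.
\end{proof}

\section{Proofs of the main results}

\subsection{The algorithm}

Let $\Delta$ be a graph of finite groups and let $C$ be a finite group. For a $\sim$-class $z\subset\Mon$, let $Q_z\leq\Aut(C)$ be its stabilizer. This group acts on the set $\Omega_z$ of $\approx$-classes contained in $z$. Each edge that can be written as $(i,j)$ with $i,j\in z$ determines a link $([i],[j])$ on $\Omega_z$. These links form a system $\mathcal E_z$, which is connected by the definitions of $\sim$ and $\approx$. An edge with group isomorphic to $C$ contributes to $\mathcal E_z$ for exactly one $\Aut(C)$-orbit of classes $z$, and $\alpha\in\Aut(C)$ carries $\mathcal E_z$ to $\mathcal E_{z\alpha}$.

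\begin{rque}
Embed $C$ in $G=\pi_1(\Delta)$ by an element of $z$. Then $Q_z$ is the image of $N_G(C)$ in $\Aut(C)$. Up to multiple edges, the graph defined by $\mathcal E_z$ is the cylinder of $C$, with the edges of larger order collapsed, modulo the centralizer of $C$. We shall not need this description.
\end{rque}

\begin{ex}
The relations $\sim$ and $\approx$ and the numbers of links do not determine the group. Consider $\mathbb Z/11\mathbb Z\rtimes\mathbb Z$, where the generator multiplies by $3$ or by $9$. For $C=\mathbb Z/11\mathbb Z$, both groups have the same $Q_z$, of order $5$, and a single link. But $9\neq 3^{\pm1}$ modulo $11$, so the links differ and the groups are not isomorphic.
\end{ex}

\begin{prop}\label{levels}
Let $\Delta$ and $\Delta'$ have the same vertex groups, and let $\mathcal C$ be a set of representatives of the isomorphism classes of their edge groups. Then $\Delta$ and $\Delta'$ are related by slides if and only if the following hold for every $C\in\mathcal C$.
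\begin{enumerate}
\item They define the same relations $\sim$ and $\approx$ on $\Mon$.
\item For every $\sim$-class $z$, the systems $\mathcal E_z$ and $\mathcal E'_z$ are related by slides.
\end{enumerate}
\end{prop}

\begin{proof}
Slide $e$ along $f$. The relations do not change, by Lemma \ref{invariance}, and neither do the links of the edges other than $e$. If $|C_f|>|C_e|$, the links of $e$ do not change either. If $|C_f|=|C_e|$, each system to which $e$ contributes undergoes a slide. So the conditions are necessary.

Conversely, let $e=(i,j)$ be an edge with group $C$, and let $i'\approx i$. Then $e$ can be replaced by $(i',j)$ by sliding it along edges of larger order, without modifying any other edge. By Lemma \ref{invariance}, this remains true after any sequence of slides.

It follows that a slide in $\mathcal E_z$ can be realized in $\Delta$. Indeed, if $e=(i,j)$ and $f=(i',j')$ with $i\approx i'$, first replace $e$ by $(i',j)$, and then slide it along $f$. Treating one class $z$ in each $\Aut(C)$-orbit, we arrange that $\mathcal E_z=\mathcal E'_z$ for all $C$ and $z$. The edges $(i,j)$ of $\Delta$ can now be matched with the edges $(i',j')$ of $\Delta'$ so that $i\approx i'$ and $j\approx j'$. Moving both ends of each edge in turn transforms $\Delta$ into $\Delta'$.
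\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Theorem \ref{conversion}, we may assume that the inputs are reduced graphs of finite groups $\Delta$ and $\Delta'$. A group of order at most $n$ has a generating set with at most $\log n$ elements. So monomorphisms between such groups can be enumerated in time $n^{O(\log n)}$. Within this time we compute $\mathcal C$ as in Proposition \ref{levels} and, for both inputs, the sets $\Mon$, the two relations and the systems $\mathcal E_z$.

We have $|Q_z|\leq n^{\log n}$ and $|\Omega_z|\leq n^{1+\log n}$. So each graph $\mathcal P$ of Section \ref{actions} has $2^{O(\log^4n)}$ vertices, and all the components $\mathcal K(\mathcal E_z)$ can be listed in time $2^{O(\log^4 n)}$.

Define a coloured directed graph $\mathfrak M(\Delta)$ with the following nodes. Nodes of different kinds receive different colours.
\begin{itemize}
\item One node for each vertex $v$, and one for each $g\in G_v$, with an arc to $v$.
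\item One node for each pair $(g,h)\in G_v^2$, with arcs coloured $1,2,3$ to $g,h,gh$.
\item For $C\in\mathcal C$ and $x\in\Mon$, one node coloured $C$, with an arc coloured $c$ to $x(c)$ for each $c\in C$.
\item One node for each $\approx$-class, with arcs to its elements.
\item One node for each $\sim$-class $z$, coloured by the number of links of $\mathcal E_z$, with arcs to the elements of $\Omega_z$.
\item One node for each partial frame in $\mathcal K(\mathcal E_z)$, coloured by its multiset of elements of $\Aut(C)$, with arcs to $z$ and to its points in $\Omega_z$.
\end{itemize}
We use the same groups $C$, hence the same colours, for $\mathfrak M(\Delta')$.

On the first two items, an isomorphism $\mathfrak M(\Delta)\to\mathfrak M(\Delta')$ is the same thing as a relabelling $\phi$. It extends uniquely to the third, by $x\mapsto\phi x$, and this map commutes with the action of $\Aut(C)$. It extends to the remaining nodes if and only if $\phi(\Delta)$ and $\Delta'$ have the same relations, the same numbers of links and the same components $\mathcal K$. By Propositions \ref{certificates} and \ref{levels}, this means that $\phi(\Delta)$ and $\Delta'$ are related by slides.

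By Theorem \ref{FGL}, $\pi_1(\Delta)\simeq\pi_1(\Delta')$ if and only if $\mathfrak M(\Delta)\simeq\mathfrak M(\Delta')$. These graphs are built in time $2^{O(\log^4n)}$, and we conclude by Babai's theorem.
\end{proof}

\subsection{Hardness}

We shall store $d^2$ bits in the position of a subgroup of order $2^d$. Let $d\geq1$, $C=\mathbb F_2^d$ and $V=C\times\mathbb F_2^{d+1}$, with coordinates $(x,y_0,\dots,y_d)$. A \emph{memory} is a tuple $M=(M_0,\dots,M_d)$ of linear forms on $C$, which we regard as registers of $d$ bits. It defines a subgroup
\[U_M=\{(x,M_0(x),\dots,M_d(x))\mid x\in C\}\leq V.\]
For a linear form $a$, let $W_{i,a}\leq V$ be the hyperplane $y_i=a(x)$. Note that $U_M\subset W_{i,a}$ if and only if $M_i=a$.

A \emph{program} consists of a finite set of states and a set of instructions $(p,i,a,a',p')$. Such an instruction reads: in state $p$, if $M_i=a$, set $M_i=a'$ and go to state $p'$. A \emph{configuration} is a pair $(p,M)$, and the instructions define a directed \emph{configuration graph}.

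To a program we associate a graph of groups with one vertex group $V$ for each state. The instruction $(p,i,a,a',p')$ gives an edge with group $W_{i,a}$. It is embedded at $p$ by inclusion, and at $p'$ by replacing $y_i$ with $a'(x)$. This edge transports the subgroups $U_M$ exactly as the instruction acts on memories. To \emph{mark $(p,M)$ with an odd prime $l$} is to add a vertex with group $C\times\mathbb Z/l\mathbb Z$, and an edge identifying $C$ with the subgroup $U_M$ at $p$.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a deterministic Turing machine with a read-only input tape and a binary work tape of length $O(\log^2n)$, initially zero. We may assume that it accepts by erasing its work tape, resetting its heads and halting in a prescribed state. Given an input of length $n$, choose $d=O(\log n)$ so that the work tape fits in the registers. Take as states the triples formed by a state of the machine and the two head positions. A step reads and rewrites a single register, so we obtain a program of polynomial size.

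Let $s_0$ and $s_1$ be the initial and accepting configurations. Each configuration has at most one successor, and $s_1$ has none. So the input is accepted if and only if $s_0$ and $s_1$ lie in the same component of the undirected configuration graph.

Make the associated graph of groups connected by adding edges with trivial group, and mark $s_0$ with $3$. Let $\Delta_0$ and $\Delta_1$ be obtained by also marking $s_0$, respectively $s_1$, with $5$. They are computable in polynomial time. If the input is accepted, the second marker slides from $s_0$ to $s_1$, and so $\pi_1(\Delta_0)\simeq\pi_1(\Delta_1)$.

Conversely, $\pi_1(\Delta_0)$ contains copies of $C\times\mathbb Z/3\mathbb Z$ and $C\times\mathbb Z/5\mathbb Z$ with the same Sylow $2$-subgroup. If the groups are isomorphic, then so does $\pi_1(\Delta_1)$. These copies are conjugate to the two marker groups, so the subgroups defined by $s_0$ and $s_1$ are conjugate. All vertex groups are abelian, so the description of conjugacy in paragraph \ref{relations} gives an undirected path from $s_0$ to $s_1$. Hence the input is accepted.

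Next, we produce virtually free presentations. Let each vertex group act freely on a set of $15|V|$ points. Two free actions of an edge group on this set are isomorphic, so these actions assemble into an action of the fundamental group (see \cite[II.2.6]{Ser80}). A point stabilizer is free, of index at most $15|V|$. It is the fundamental group of an explicit graph of polynomial size, whose vertices and edges are orbits of the vertex and edge groups. Choosing a spanning tree and reading paths gives a virtually free presentation in polynomial time.

Last, $3$-CNF formulas in $k$ variables, padded to length $2^{\lceil\sqrt k\rceil}$ for $k$ large, can be tested for satisfiability in $\mathrm{DSPACE}(\log^2n)$. The reduction turns them into instances of size $2^{O(\sqrt k)}$. An algorithm running in time $n^{o(\log n)}$ would solve these in time $2^{o(k)}$.
\end{proof}

\subsection{The number of slides}

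\begin{proof}[Proof of Theorem \ref{number}]
For the upper bound, relabel so that the conditions of Proposition \ref{levels} hold. At most $n$ orbits of classes $z$ carry links. For each, we follow a path of length $2^{O(\log^4n)}$ in $\mathcal P$. By the proofs of Proposition \ref{certificates} and Lemma \ref{frames}, each step requires a number of slides of links that is polynomial in $n$, $|\Omega_z|$ and $|Q_z|$. By the proof of Proposition \ref{levels}, each of these, and each final adjustment of an end of an edge, requires at most $|\Mon|+1$ slides in $\Delta$. The total is $2^{O(\log^4 n)}$.

For the lower bound we build a counter. Number the linear forms on $C$ from $0$ to $b=2^d-1$. Take states $p_1,\dots,p_d,r_1,\dots,r_d$, put $r_0=p_1$, and take the instructions
\[(p_i,i,a,a+1,r_i)\ \ (a<b),\qquad (p_i,i,b,0,p_{i+1})\ \ (i<d),\qquad (r_i,i-1,0,0,r_{i-1}),\]
where $1\leq i\leq d$. Each configuration has at most one successor and at most one predecessor. Starting from $(p_1,0)$, the program visits $(p_1,M)$ for each of the $2^{d^2}$ memories with $M_0=0$, and then halts. So the component of $(p_1,0)$ is a path $\Pi$ with at least $2^{d^2}$ vertices. For $s\in\Pi$, let $\Delta_s$ be the associated graph of groups with $s$ marked with $3$. It is connected and reduced, and has size $2^{O(d)}$.

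At $p_i$ and at $r_i$, the ends of the instruction edges have pairwise distinct images, among $W_{i-1,0}$ and the hyperplanes $W_{i,a}$. These have the same order, larger than $|C|$, and $V$ is abelian. So no instruction edge can slide. The only slides of $\Delta_s$ move the marker to a neighbour of $s$ in $\Pi$.

Let $s$ be an endpoint of $\Pi$ and $s'$ a middle vertex. Then $\Delta_s$ and $\Delta_{s'}$ have isomorphic fundamental groups. Slides lead from $\Delta_s$ to only one graph of groups, and this property is preserved by relabelling. Starting from $\Delta_{s'}$, it takes at least $2^{d^2-1}-1$ slides to reach a graph of groups with this property. Taking $d$ to be a small multiple of $\log n$ gives $\sigma(n)\geq 2^{c\log^2n}$.
\end{proof}

\begin{rque}
We have not determined the best exponent of $\log n$ in Theorems \ref{upper} and \ref{number}. Nor do our results address the more succinct description of a virtually free group by a context-free grammar, which is also considered in \cite{SW18}.
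\end{rque}

\end{document}
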